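\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cl}{\overline}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\CH}{\operatorname{CH}}

\title[Zero-cycles and maximal tori in type $E_8$]{Zero-cycles on del Pezzo surfaces and maximal tori in groups of type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any field of characteristic zero, we show that zero-cycles on a del Pezzo surface of degree $1$ yield embeddings of the torus of the surface in the split group of type $E_8$. We deduce a cohomological splitting criterion for groups of type $E_8$, and we answer Serre's question on zero-cycles of degree $1$ for all forms of the tautological $E_8$-bundle.
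\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, let $G$ be a split simply connected simple $k$-group, and let $\iota:T\hookrightarrow G$ be a maximal torus, not necessarily split. The twist of $G$ by a $T$-torsor still contains $T$. Thus the problem of embedding $T$ in the forms of $G$ leads one to study the map
\[\iota_*:H^1(k,T)\to H^1(k,G),\]
and first of all its kernel. The source of $\iota_*$ is an abelian group with transfers, but the target is only a pointed set.

When $G$ is classical, this is a question on \'etale subalgebras of algebras with involution; over global fields, see \cite{PR} and \cite{Bayer}. For type $F_4$, A.~Fiori and F.~Scavia \cite{FS} parametrized maximal tori by \'etale algebras with extra structure, and proved a local-global principle for their embeddings. Over an arbitrary field, the kernel of $\iota_*$ in types $G_2$, $F_4$, $E_6$ and $E_7$ is cut out by a single abelian invariant. Indeed, in these types the Rost invariant
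\[r:H^1(k,G)\to H^3(k,\Q/\Z(2))\]
has trivial kernel; see \cite{Gar01} and \cite{Che}.

Much less is known in type $E_8$. The compact real form has trivial Rost invariant, so $r$ does not detect splitting. To our knowledge, the available cohomological criteria for a general group of type $E_8$, such as that of N.~Semenov \cite{Sem}, show only that the group splits over some extension of degree prime to a given prime. To return to the ground field, one needs a positive answer to a question of J.-P.~Serre \cite[\S 2.4]{Serre}: is a torsor with a zero-cycle of degree $1$ trivial? For split $E_8$ this is open, and so is Serre's Conjecture II. We refer to \cite{Gar16} for a survey.

From now on, $G$ is the split group of type $E_8$. We study its maximal tori by letting del Pezzo surfaces play the role that \'etale algebras have in \cite{FS}. Let $S$ be a del Pezzo surface of degree $1$ over $k$, and let $o\in S(k)$ be the base point of $|-K_S|$. The lattice $\Lambda_S:=K_S^{\perp}\subseteq\on{Pic}(S_{\cl k})$, with the opposite of the intersection form, is a root lattice of type $E_8$. Let $T_S$ be the $k$-torus with character lattice $\Lambda_S$. Let $\tau$ be the $T_S$-torsor over $S$ which is trivial at $o$ and whose type is the inclusion of $\Lambda_S$ in $\on{Pic}(S_{\cl k})$. Following \cite{Bloch} and \cite{CTS}, evaluation of $\tau$ gives a homomorphism
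\[\Phi:\CH_0(S)\to H^1(k,T_S),\qquad [P]\mapsto \on{Cores}_{k(P)/k}\tau(P).\]
Our main result says that the whole image of $\Phi$ dies in $H^1(k,G)$.

\begin{thm}\label{mainthm}
Let $k$ be a field of characteristic zero, and let $S$ be a del Pezzo surface of degree $1$ over $k$. There is an embedding $\iota:T_S\hookrightarrow G$, whose roots are the roots of $\Lambda_S$, such that the composition
\[\CH_0(S_F)\xrightarrow{\Phi}H^1(F,T_S)\xrightarrow{\iota_*}H^1(F,G)\]
is trivial for every field extension $F/k$.
\end{thm}

There is no assumption on the Galois action. If its image is the full Weyl group, then no connected $k$-subgroup lies strictly between $T_S$ and $G$, so the usual reduction to subgroups of maximal rank is not available.

Fix such an $\iota$ for every $S$. Over $\cl k$, the $G$-torsor $\iota_*\tau$ is the \emph{tautological bundle} of $S$, studied by R.~Friedman and J.~Morgan \cite{FM}; see also \cite{SS} and, over non-closed fields, \cite{DH}. On the forms of this bundle, the Rost invariant behaves as it does in the smaller exceptional types, and Serre's question has a positive answer.

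\begin{thm}\label{bundles}
Let $\mc E$ be a $G$-torsor over $S$ which becomes isomorphic to the tautological bundle over $\cl k$. Then $\mc E\cong\iota_*(\gamma+\tau)$ for a unique $\gamma\in H^1(k,T_S)$, and the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{b1} $\mc E_{k(S)}$ is trivial;
\item\label{b2} $\mc E_{k(S)}$ has a zero-cycle of degree $1$;
\item\label{b3} the Rost invariant of $\mc E_{k(S)}$ is zero;
\item\label{b4} $\gamma$ belongs to $\Phi(\CH_0(S))$.
\end{enumerate}
\end{thm}

Now let $H$ be any $k$-group of type $E_8$, and let $T$ be a maximal torus of $H$. A \emph{del Pezzo datum} for $(H,T)$ is a pair $(S,\gamma)$, with $\gamma\in H^1(k,T_S)$, such that $(H,T)$ is isomorphic to the twist of $(G,\iota(T_S))$ by $\gamma$. We set
\[\theta(S,\gamma):=r\bigl(\iota_*(\gamma+\tau)_{k(S)}\bigr)\in H^3(k(S),\Q/\Z(2)).\]
This class refines the Rost invariant of $H$, and its vanishing splits $H$ over $k$ itself.

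\begin{thm}\label{criterion}
Let $H$ be a group of type $E_8$ over a field $k$ of characteristic zero.
\begin{enumerate}[label=(\alph*)]
\item\label{c1} For every maximal torus $T$ of $H$, the pair $(H,T)$ has a del Pezzo datum.
\item\label{c2} For every such datum, $\theta(S,\gamma)$ is unramified on $S$, and its value at $o$ is the Rost invariant of $H$.
\item\label{c3} The group $H$ is split if and only if $\theta(S,\gamma)=0$ for some del Pezzo datum of some maximal torus of $H$.
\end{enumerate}
\end{thm}

We do not settle Serre's question for arbitrary $E_8$-torsors. For a fixed datum, the vanishing of $\theta$ descends from finite extensions of coprime degrees. However, $\theta$ depends on the datum, and it need not vanish on every datum of a split group; see Remark~\ref{limits}.

The proof of Theorem~\ref{mainthm} lets the surface vary with the cycle. By a theorem of C.~Voisin \cite{Voi}, improving on J.-L.~Colliot-Th\'el\`ene \cite{CT20}, it is enough to consider effective cycles of degree $15$. The equation of $S$ depends linearly on $21$ coefficients, and since $15<21$ one can join pairs consisting of a surface and a cycle by affine lines. These lines cross the locus of nodal surfaces, where $T_S$ degenerates. We show that the twisted group nevertheless has good reduction there, so that it is constant along each line.

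The closest earlier work is that of J.~Laga \cite{Laga} on Jacobians of ADE curves and orbits of Vinberg representations. We take from it the idea of trivializing a universal torsor through the geometry of the total space of a family. Our construction of $\iota$ follows J.~Thorne \cite{Tho} and A.~Kulkarni \cite{Kul}. The idea of reading good reduction from a maximal torus is due to V.~Chernousov, A.~Rapinchuk and I.~Rapinchuk \cite{CRR}. The equivalence of \ref{b3} and \ref{b4} is a version of the exact sequence of S.~Bloch \cite{Bloch}; the new point in Theorem~\ref{bundles} is that they imply \ref{b1}.

Section~\ref{last} contains a consequence for rational conjugacy classes of embeddings, and some remarks on local and global fields.

\section{Preliminaries on del Pezzo surfaces of degree $1$}

We write $\Lambda_0$ for the positive definite $E_8$ lattice, $(\cdot,\cdot)$ for its bilinear form, and $q(\lambda):=(\lambda,\lambda)/2$. The isometry group of $\Lambda_0$ is the Weyl group $W$, and $s_\alpha$ is the reflection in the root $\alpha$. As $\Lambda_0$ is unimodular, we identify characters with cocharacters. Since $G=\on{Aut}(G)$, we also identify $G$-torsors with group schemes of type $E_8$. For the classical geometry of del Pezzo surfaces we refer to \cite[Chapter 8]{Dol}.

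\subsection{The universal family}
Let $u,v,x,y$ be coordinates on $\P(1,1,2,3)$. Let $V$ be the $\Q$-vector space of forms
\[f=(a_1x+a_3)y+a_2x^2+a_4x+a_6,\]
where $a_i$ is a form of degree $i$ in $u,v$. It has dimension $21$. Let $B$ be the associated affine space, and let $\mc S\to B$ be the family of surfaces
\[S_f:\quad y^2=x^3+f.\]
This family is flat, with geometrically integral fibers. Each $S_f$ meets $u=v=0$ only at $o=(0:0:1:1)$, and is smooth there. We identify the chart $v=1$ with $\A^3$, with coordinates $t:=u,x,y$, and we regard $V$ as a space of polynomials on $\A^3$. No non-zero element of $V$ vanishes on $S_f$, because elements of $V$ have degree at most $1$ in $y$.

Let $U\subseteq B$ be the locus of smooth surfaces, and let $\Delta:=B\setminus U$. The del Pezzo surfaces of degree $1$ over $k$ are exactly the $S_f$ with $f\in U(k)$. The lattices $\Lambda_{S_f}$ form a local system $\Lambda$ on $U$, and we let $\mc T$ be the corresponding $U$-torus. We write $\widetilde U\to U$ for the $W$-torsor of isometries $\Lambda_0\to\Lambda$.

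The torsors $\tau$ come from a $\mc T$-torsor over $\mc S_U$, still denoted $\tau$. Indeed, \'etale locally on $U$ such a torsor is given by eight line bundles, and after rigidification along $o$ it is unique up to unique isomorphism.

\subsection{Zero-cycles}
The map $\Phi$ respects rational equivalence \cite{CTS}, and $\Phi(o)=0$. The following is \cite[Corollary 1.18]{Voi}.

\begin{thm}[Voisin]\label{voisin}
On a del Pezzo surface of degree $1$ over a field of characteristic zero, every zero-cycle of degree at least $15$ is rationally equivalent to an effective one.
\end{thm}

Let $I:=\on{Hilb}^{15}(\mc S_U/U)$. It is smooth over $U$ with geometrically connected fibers \cite{Fog}, hence it is a smooth integral $\Q$-variety. The universal subscheme $\mc Z\to I$ is finite and flat. Applying the norm $R_{\mc Z/I}(\mc T)\to\mc T$ to $\tau|_{\mc Z}$, we obtain a $\mc T$-torsor $\nu$ over $I$. Its fiber at a subscheme $Z\subseteq S_f$ is $\Phi([Z])$.

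\begin{lemma}\label{fibers}
Let $f\in U(k)$. Every element of $\Phi(\CH_0(S_f))$ is the fiber of $\nu$ at a $k$-point of $I$ above $f$.
\end{lemma}

\begin{proof}
Adding a multiple of $o$ to a cycle does not change its image, so we may assume that the cycle has degree $15$. By Theorem~\ref{voisin} we may assume that it is effective. It is then the cycle of a subscheme.
\end{proof}

\subsection{Monodromy}
Let $\mf t$ be the affine space of $\Lambda_0\otimes\Q$, and let $\mf t^{\circ}$ be the complement of the root hyperplanes. Consider the subfamily
\[y^2=x^3+(p_0+p_1t+p_2t^2+p_3t^3)x+q_0+q_1t+q_2t^2+q_3t^3+t^5\]
of $\mc S\to B$, which is the versal deformation of the $E_8$ singularity. We need the following classical facts; see \cite[\S 8]{Shi} for the statement over $\Q$, and \cite{Slo} for the singular fibers.

\begin{thm}[Brieskorn, Shioda]\label{shioda}
The base of this subfamily can be identified over $\Q$ with $\mf t/W$, in such a way that:
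\begin{enumerate}[label=(\alph*)]
\item\label{s1} its intersection with $U$ is $\mf t^{\circ}/W$, and the restriction of $\widetilde U$ to it is the $W$-torsor $\mf t^{\circ}\to\mf t^{\circ}/W$;
\item\label{s2} the surface above a general point of a root hyperplane has exactly one singular point, which is a node.
\end{enumerate}
\end{thm}

In particular, the geometric monodromy group of $\Lambda$ is $W$.

\begin{lemma}\label{monodromy}
The closed set $\Delta$ is a geometrically irreducible divisor. There is a root $\alpha$ such that, at a point above the generic point of $\Delta$, the inertia group of $\widetilde U\to U$ is $\{1,s_\alpha\}$ and the decomposition group contains $s_\beta$ for every root $\beta\perp\alpha$.
\end{lemma}

\begin{proof}
We may work over $\cl\Q$: this preserves the inertia group, and can only shrink the decomposition group. Let $\Sigma\subseteq\mc S$ be the scheme of singular points of the fibers. Since $1,t,x,y\in V$, a singularity at a given point of $\A^3$ imposes four independent affine-linear conditions on $f$. The same holds in the chart $u=1$. Hence $\Sigma$ is smooth and irreducible of dimension $3+17=20$. It is proper over $B$, with image $\Delta$.

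Let $\Delta^{\circ}\subseteq\Delta$ be the locus of surfaces whose only singularity is one node. It is non-empty by Theorem~\ref{shioda}\ref{s2}. Above a point of $\Delta^{\circ}$, the fiber of $\Sigma$ is one reduced point, so $\Sigma\to B$ is a closed immersion over a neighborhood. Thus $\Delta$ is a divisor, smooth along its open subset $\Delta^{\circ}$. By the Picard--Lefschetz formula, each inertia group along $\Delta$ is generated by a reflection.

Let $\widetilde B$ be the normalization of $B$ in $\widetilde U$. The equivariant map $\mf t^{\circ}\to\widetilde U$ extends to $\mf t\to\widetilde B$, because $\mf t$ is normal. By Abhyankar's lemma, the reduced preimage of $\Delta^{\circ}$ in $\widetilde B$ is smooth. Therefore the hyperplane of a root $\alpha$ is mapped into a unique component of the preimage of $\Delta$. The stabilizer of this component is a decomposition group. It contains the stabilizer of the hyperplane, hence all $s_\beta$ with $\beta\perp\alpha$. These $s_\beta$ normalize the inertia group, and the only reflection commuting with all of them is $s_\alpha$.
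\end{proof}

\section{Construction of $\mc H$}

In this section we construct a group scheme of type $E_8$ over $U$ with maximal torus $\mc T$. The method is that of \cite{Tho} and \cite{Kul}.

\subsection{The split case}
Up to isomorphism, there is a unique central extension
\[1\to\{\pm1\}\to\Pi_0\to\Lambda_0/2\to0\]
in which every lift of $\lambda$ has square $(-1)^{q(\lambda)}$. Let $\widetilde\Lambda_0$ be its pullback to $\Lambda_0$. Consider the vector space spanned by $\Lambda_0\otimes\Q$ and by symbols $X_{\tilde\alpha}$, where $\tilde\alpha\in\widetilde\Lambda_0$ lifts a root $\alpha$, and the two lifts of a root give opposite vectors. Set
\[[\lambda,X_{\tilde\alpha}]=(\lambda,\alpha)X_{\tilde\alpha},\qquad
[X_{\tilde\alpha},X_{\tilde\beta}]=
\begin{cases}
X_{\tilde\alpha\tilde\beta}&\text{if }(\alpha,\beta)=-1,\\
(\tilde\alpha\tilde\beta)\,\alpha&\text{if }\beta=-\alpha,\\
0&\text{otherwise,}
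\end{cases}\]
and let $\Lambda_0\otimes\Q$ be abelian. By \cite[\S 3]{Lur}, this is the split Lie algebra of type $E_8$. The finite group $\on{Aut}(\Lambda_0,\Pi_0)$ therefore acts on $G$. It preserves a split maximal torus, on which it acts through $\on{Aut}(\Lambda_0)=W$.

\subsection{The general case}
The Bertini involution of a del Pezzo surface $S$ of degree $1$ acts on $\Lambda_S$ by $-1$. Its fixed locus consists of $o$ and of a smooth curve $C\in|-3K_S|$ of genus $4$. Let $J\to U$ be the Jacobian of the family of these curves. Since the involution fixes $C$ pointwise, restriction of line bundles defines a map $\Lambda/2\to J[2]$. We recall the proof of the next lemma, which is well known.

\begin{lemma}\label{weil}
The map $\Lambda/2\to J[2]$ is an isomorphism, under which the Weil pairing corresponds to $(-1)^{(\cdot,\cdot)}$.
\end{lemma}

\begin{proof}
We work on a geometric fiber. Let $\ell$ be a $(-1)$-curve, so that $\ell+K_S$ is a root. The class $-2K_S-\ell$ is also that of a $(-1)$-curve, hence $H^1(S,\ell+3K_S)=0$ by Serre duality. Thus $h^0(C,\ell|_C)\leq1$, whereas $h^0(C,-K_S|_C)\geq2$. It follows that our map is non-zero.

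The formula $(1-s_\alpha)\lambda=(\lambda,\alpha)\alpha$ and the transitivity of $W$ on roots show that $\Lambda_0/2$ is an absolutely irreducible $W$-module. The monodromy group is $W$, so the map is injective, and hence bijective. By Schur's lemma, there is only one non-zero invariant bilinear form.
\end{proof}

\begin{prop}\label{reference}
There is a group scheme $\mc H$ of type $E_8$ over $U$ which contains $\mc T$ as a maximal torus, with roots the roots of $\Lambda$.
\end{prop}

\begin{proof}
Pull back the Poincar\'e bundle along the graph of the principal polarization of $J$. The resulting line bundle induces twice that polarization. Its theta group $\Theta$ is a central extension of $J[2]$ by $\G_m$, whose commutator pairing is the Weil pairing; see \cite[\S 23]{Mum}. For a section $g$ of $\Theta$ with image $\cl g\in J[2]=\Lambda/2$, set
\[\chi(g):=(-1)^{q(\cl g)}g^2\in\G_m.\]
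By Lemma~\ref{weil} we have $(gh)^2=(-1)^{(\cl g,\cl h)}g^2h^2$, hence $\chi$ is a character. It restricts to the squaring map on $\G_m$. Therefore $\Pi:=\ker\chi$ is a finite \'etale central extension of $\Lambda/2$ by $\{\pm1\}$, in which $g^2=(-1)^{q(\cl g)}$.

The pair $(\Lambda,\Pi)$ is \'etale locally isomorphic to $(\Lambda_0,\Pi_0)$. We let $\mc H$ be the twist of $G$ by the corresponding $\on{Aut}(\Lambda_0,\Pi_0)$-torsor.
\end{proof}

We denote by $\mc G$ the twist of $\mc H_I$ by the $\mc T$-torsor $\nu$. It is a group scheme of type $E_8$ over $I$, and it contains $\mc T_I$ as a maximal torus. Our goal is to show that all its fibers are split.

\section{Good reduction over complete fields}

Let $F$ be a complete discretely valued field with residue field of characteristic zero. A semisimple $F$-group has \emph{good reduction} if it extends to a semisimple group scheme over the valuation ring. We use the following consequence of Bruhat--Tits theory \cite{BT}. Suppose that the group splits over a finite unramified Galois extension $F_1/F$, and that $\on{Gal}(F_1/F)$ fixes a hyperspecial vertex of the building over $F_1$. Then the group has good reduction, because the model attached to that vertex descends.

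\begin{prop}\label{goodred}
Let $H$ be an $F$-group of type $E_8$, and let $T$ be a maximal torus of $H$ with cocharacter lattice $L$. Assume that there is a root $\alpha$ such that the image of inertia in $\on{Aut}(L)$ is $\{1,s_\alpha\}$, and the image of $\on{Gal}(F)$ contains $s_\beta$ for every root $\beta\perp\alpha$. Then $H$ has good reduction.
\end{prop}

\begin{proof}
The lattice $\alpha^{\perp}$, of type $E_7$, is the lattice of inertia invariants. It defines an $F$-subtorus $A\subseteq T$ which splits over an unramified extension. The centralizer $M$ of $A$ has roots $\pm\alpha$, so its derived group is $\on{SL}_1(Q)$ for a quaternion algebra $Q$. Inertia acts non-trivially on the cocharacters of $T\cap\on{SL}_1(Q)$. Hence $Q$ is split by a ramified quadratic extension of $F$.

Choose a maximal torus $R$ of $\on{SL}_1(Q)$ which splits over an unramified extension, and take $R$ split if $Q$ is split. Set $T_1:=AR$. Let $F_1/F$ be a finite unramified Galois extension splitting $T_1$, with group $\Gamma$. The tori $T$ and $T_1$ are conjugate under $M(\cl F)$, and we use this to identify the cocharacter lattice of $T_1$ with $L$. The Galois actions coming from $T$ and $T_1$ agree on $\alpha^{\perp}$, and $\Gamma$ acts on $\alpha$ by a sign.

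Consider the apartment of $T_1$ in the building of $H_{F_1}$. Taking a hyperspecial vertex as origin, we identify it with $L\otimes\R$. The walls are given by $(\beta,\cdot)=m$ with $\beta$ a root and $m\in\Z$, and the hyperspecial vertices are the points of $L$. The finite group $\Gamma$ acts by affine isometries preserving $L$, and it fixes some point $p$. If $w_\sigma$ is the linear part of $\sigma\in\Gamma$, then
\begin{equation}\label{translation}
\sigma(0)=p-w_\sigma p\in L.
\end{equation}

Let $\beta\perp\alpha$ be a root. By assumption, some $w_\sigma$ is equal to $s_\beta$ or to $s_\beta s_\alpha$. Choose a root $\beta'\perp\alpha$ with $(\beta,\beta')=1$. By (\ref{translation}),
\[(\beta,p)=(p-w_\sigma p,\beta')\in\Z.\]
The lattice $\alpha^{\perp}$ is spanned by its roots and is a direct summand of the unimodular lattice $L$. Hence there is $\lambda\in L$ such that $p-\lambda$ is orthogonal to $\alpha^{\perp}$. After moving the origin to $\lambda$, we have $p=s\alpha$ for some $s\in\R$.

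If $Q$ is split, every $w_\sigma$ fixes $\alpha$. Then $\Gamma$ fixes the hyperspecial vertex $0$ by (\ref{translation}), and $H$ has good reduction.

Suppose that $Q$ is not split. Then $R$ is not split, so $w_\sigma\alpha=-\alpha$ for some $\sigma$. Now (\ref{translation}) gives $2s\alpha\in L$, that is, $(\alpha,p)\in\Z$. Thus $p$ lies on a wall of the root $\alpha$, and it projects to a $\Gamma$-fixed vertex of the tree of $\on{SL}_1(Q)_{F_1}$. All vertices of this tree are hyperspecial, so $Q$ extends to an Azumaya algebra over the valuation ring of $F$. A ramified quadratic extension has the same residue field as $F$, and one such extension splits $Q$. Therefore the reduction of $Q$ is split, and so is $Q$. This is a contradiction.
\end{proof}

\section{Surfaces through fifteen points}

Let $P\cong\A^{45}$ be the space of triples $(h,a,b)$ of polynomials in $t$, where $h$ is monic of degree $15$ and $a,b$ have degree at most $14$. To such a triple we associate the subscheme
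\[Z=\{h(t)=0,\ x=a(t),\ y=b(t)\}\subseteq\A^3.\]
This identifies $P$ with the open subscheme of $\on{Hilb}^{15}(\A^3)$ on which $t:Z\to\A^1$ is a closed immersion. Let $P^{\circ}\subseteq P$ be the open subset where the restriction map $V\to H^0(Z,\mc O_Z)$ is surjective. Let $N\subseteq P$ be the irreducible divisor where $h$ has a multiple root.

\begin{lemma}\label{codim}
The complement of $P^{\circ}$ has codimension at least $2$ in $P$.
\end{lemma}

\begin{proof}
We work over $\cl\Q$. The triple $(t^{15},t^7,t^{11})$ lies in $P^{\circ}$, since the monomials $t^i$ ($i\leq6$), $xt^i$ ($i\leq4$) and $yt^i$ ($i\leq3$) restrict to $1,t,\dots,t^{14}$. Hence $N$ meets $P^{\circ}$, and it remains to consider reduced subschemes. We show by induction on $j\leq15$ that the tuples in $(\A^3)^j$ which impose dependent conditions on $V$ form a subset of codimension at least $2$. For $j=1$ this subset is empty.

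Let $V'\subseteq V$ be the space of polynomials vanishing at $j-1$ given points. It has dimension at least $7$, so its base locus is a proper subset of $\A^3$. For the induction step, it suffices to show that this base locus has dimension at most $1$ when the $j-1$ points are general.

A general element of $V$ is linear in $y$ with coprime coefficients. So there is a dense open $V^{\circ}\subseteq V$ consisting of irreducible polynomials of weighted degree $6$. If $g\in V^{\circ}$, the only multiples of $g$ in $V$ are its scalar multiples. Therefore $V$ restricts to a space of dimension $20$ on the surface $g=0$, and $j-1$ general points of this surface impose independent conditions.

Over the set of independent tuples, the spaces $V'$ form a vector bundle, and we have just seen that one of its fibers meets $V^{\circ}$. Hence the general fiber contains some $g\in V^{\circ}$. It also contains some $g'$ which is not a multiple of $g$. Its base locus lies in $\{g=g'=0\}$, which has dimension at most $1$.
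\end{proof}

Define
\[X:=\{(f,Z)\in B\times P^{\circ}: Z\subseteq S_f\}.\]
The condition $Z\subseteq S_f$ says that $f$ and $y^2-x^3$ have the same restriction to $Z$. Thus $X\to P^{\circ}$ is a torsor under a vector bundle of rank $6$, and $X$ is smooth and geometrically integral. The preimage $X_U$ of $U$ is an open subscheme of $I$.

\begin{lemma}\label{boundary}
\begin{enumerate}[label=(\alph*)]
\item\label{d1} There is a point $\xi\in X_U(\Q)$ at which $\mc T$ is split.
\item\label{d2} Let $D$ be an irreducible divisor of $X$ contained in $X\setminus X_U$. Then $D$ dominates $\Delta$ with geometrically integral generic fiber, and $X\to B$ is smooth at the generic point of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $V$ embeds in the function field of every $S_f$. Thus, if a subscheme of $S_f\cap\A^3$ of length less than $15$ imposes independent conditions on $V$, so does its union with a general point of $S_f$.

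\ref{d1} Let $S_f$ be the blow-up of eight general $\Q$-points of $\P^2$, and let $Z$ consist of fifteen general $\Q$-points of $S_f$.

\ref{d2} The preimage of $N$ in $X$ is an irreducible divisor. It meets $X_U$: on a smooth $S_f$, take a subscheme of length $2$ supported at one point and embedded by $t$, and add thirteen general points. Hence $Z$ is reduced at the generic point of $D$.

The locus of pairs $(f,Z)\in X$ with $f\in\Delta$ and $Z$ reduced is open in the quotient of the $15$-fold fiber power of $\mc S_\Delta\to\Delta$ by the symmetric group. This fiber power is flat over $\Delta$ with geometrically integral fibers, so it is integral. It follows that $D$ is birational over $\Delta$ to the quotient, which proves the first assertion. At the generic point of $D$, the scheme $Z$ is reduced and lies in the smooth locus of $S_f$. This proves the second.
\end{proof}

\begin{lemma}\label{constant}
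Let $K$ be a field of characteristic zero, and let $Y\subseteq\A^m_K$ be an open subset whose complement has codimension at least $2$. The fibers of a $G$-torsor over $Y$ at any two $K$-points are isomorphic.
\end{lemma}

\begin{proof}
The affine lines joining the two points to a general $K$-point of $\A^m_K$ are contained in $Y$. By the theorem of Raghunathan and Ramanathan \cite{RR}, in characteristic zero every torsor over $\A^1_K$ under a connected reductive $K$-group is constant.
\end{proof}

\begin{prop}\label{allsplit}
The fiber of $\mc G$ at every point of $I$ is split.
\end{prop}

\begin{proof}
Let $K:=\Q(X)=\Q(I)$, and let $\eta\in X(K)$ be the generic point.

Let $D$ be as in Lemma~\ref{boundary}\ref{d2}. The extension of discrete valuation rings $\mc O_{B,\Delta}\subseteq\mc O_{X,D}$ has ramification index $1$, and its residue field extension is regular. Hence the inertia and decomposition groups at $D$ have the same images in $W$ as those at $\Delta$. By Lemma~\ref{monodromy} and Proposition~\ref{goodred}, applied to $\mc T_\eta\subseteq\mc G_\eta$, the group $\mc G_\eta$ has good reduction over the completion of $K$ at $D$. By formal gluing it has a semisimple model over $\mc O_{X,D}$, and this model spreads out. We conclude that $\mc G|_{X_U}$ extends to a group scheme of type $E_8$ over an open subset $X'\supseteq X_U$ of $X$ whose complement has codimension at least $2$.

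Let $\xi$ be as in Lemma~\ref{boundary}\ref{d1}. Let $z_0\in P(\Q)$ and $z_1\in P(K)$ be the images of $\xi$ and $\eta$, and consider
\[\ell:\A^1_K\to P,\qquad s\mapsto z_0+s(z_1-z_0).\]
Since $z_1$ lies above the generic point of $P$, the morphism $\ell$ is flat on $s\neq0$. By Lemma~\ref{codim}, and because $z_0\in P^{\circ}$, it takes values in $P^{\circ}$. The pullback $\ell^*X$ is a torsor under a vector bundle over $\A^1_K$, so $\ell^*X\cong\A^7_K$.

Let $Y\subseteq\ell^*X$ be the preimage of $X'$. By flatness, its complement has codimension at least $2$ over $s\neq0$. The fiber over $s=0$ is an irreducible divisor, and it meets $Y$ at $\xi$. Therefore the complement of $Y$ has codimension at least $2$ in $\A^7_K$. Both $\xi$ and $\eta$ define $K$-points of $Y$, so Lemma~\ref{constant} gives $\mc G_\eta\cong(\mc G_\xi)_K$. The group $\mc G_\xi$ has a split maximal torus, hence $\mc G_\eta$ is split.

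Finally, the scheme of Borel subgroups of $\mc G$ is proper over the regular scheme $I$, and we have shown that it has a rational section. By the Lang--Nishimura lemma, its fiber over every point of $I$ has a rational point. A group of type $E_8$ with a Borel subgroup is split.
\end{proof}

\section{The Rost invariant on a maximal torus}

The computations in this section use standard methods; compare \cite{Kahn} and \cite{BM}. For a smooth $k$-variety $Y$, we write $H^4(Y)$ for the \'etale motivic cohomology group $H^4_{\text{\'et}}(Y,\Z(2))$. For a field $F$ we have $H^4(F)=H^3(F,\Q/\Z(2))$. We need two known results.

First, by \cite[Theorem 1.1]{Kahn}, for $Y$ smooth and connected there is an exact sequence
\begin{equation}\label{kahn}
0\to\CH^2(Y)\xrightarrow{\on{cl}}H^4(Y)\to H^4(k(Y)),
\end{equation}
and the image of the last map consists of the classes unramified on $Y$.

Second, a $G$-torsor $\mc E$ over $Y$ has a characteristic class $c(\mc E)\in H^4(Y)$, which commutes with pullback and vanishes on the trivial torsor. Over fields it is the Rost invariant. For a torsor induced from a split maximal torus, it is obtained by evaluating the form $q\in\on{Sym}^2(\Lambda_0)$ on first Chern classes. See \cite[\S 6 and Appendix B]{EKLV} and \cite[\S 3]{Mer}; we normalize the sign of $r$ in this way.

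Let $S$ be a del Pezzo surface of degree $1$ over $k$, set $T:=T_S$, and let $\iota:T\hookrightarrow G$ be an embedding whose roots are those of $\Lambda_S$. We have $H^1(Y,T)=H^2_{\text{\'et}}(Y,\Lambda_S\otimes\Z(1))$, so the form on $\Lambda_S$ gives a cup product
\[H^1(Y,T)\times H^1(Y,T)\to H^4(Y).\]

Choose a representation of $T$ with an open subset, with complement of codimension at least $4$, which is a $T$-torsor $\zeta$ over a smooth variety $Y_T$. Every $T$-torsor over a field extension $F/k$ is the fiber of $\zeta$ at an $F$-point. We give $Y_T$ a base point at which $\zeta$ is trivial, and we give $S$ the base point $o$.

Let $Y$ be one of $S$, $Y_T$, $S\times S$ and $Y_T\times Y_T$. Over $\cl k$, the surface $S$ is a blow-up of $\P^2$, and $Y_T$ has the cohomology of a product of projective spaces in our range. By the blow-up and projective bundle formulas, the reduced cohomology of $Y_{\cl k}$ with coefficients in $\Z(2)$ vanishes in degrees at most $2$. It equals $\on{Pic}(Y_{\cl k})\otimes\cl k^{\times}$ in degree $3$, and $\CH^2(Y_{\cl k})$ in degree $4$. The Hochschild--Serre spectral sequence gives a natural exact sequence
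\begin{equation}\label{hs}
0\to H^1(k,\on{Pic}(Y_{\cl k})\otimes\cl k^{\times})\to\widetilde H^4(Y)\to\CH^2(Y_{\cl k}),
\end{equation}
where $\widetilde H^4(Y)$ is the group of classes vanishing at the base point.

\begin{lemma}\label{axes}
Let $Y$ be $S$ or $Y_T$, with base point $e$. If a class in $H^4(Y\times Y)$ vanishes over $\cl k$, on $Y\times e$ and on $e\times Y$, then it is zero.
\end{lemma}

\begin{proof}
Apply (\ref{hs}) to $Y\times Y$, whose geometric Picard group is the direct sum of those of the two factors.
\end{proof}

\begin{lemma}\label{quadratic}
For every field extension $F/k$ and all $\gamma,\delta\in H^1(F,T)$, we have
\[r(\iota_*(\gamma+\delta))=r(\iota_*\gamma)+r(\iota_*\delta)+\gamma\cup\delta.\]
\end{lemma}

\begin{proof}
Let $\zeta_1,\zeta_2$ be the two pullbacks of $\zeta$ to $Y_T\times Y_T$. The class
\[c(\iota_*(\zeta_1+\zeta_2))-c(\iota_*\zeta_1)-c(\iota_*\zeta_2)-\zeta_1\cup\zeta_2\]
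vanishes on both axes. It vanishes over $\cl k$ because $q(\lambda+\mu)=q(\lambda)+q(\mu)+(\lambda,\mu)$. By Lemma~\ref{axes} it is zero. Evaluate it at an $F$-point where $(\zeta_1,\zeta_2)$ has fiber $(\gamma,\delta)$.
\end{proof}

Let $A_0(S)\subseteq\CH_0(S)$ be the subgroup of classes of degree zero.

\begin{lemma}\label{cycleclass}
\begin{enumerate}[label=(\alph*)]
\item\label{e1} The map $H^1(k,T)\to H^4(S)$ given by $\gamma\mapsto\gamma\cup\tau$ is injective.
\item\label{e2} For every $z\in A_0(S)$, we have $\on{cl}(z)=-\Phi(z)\cup\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{e1} Over $\cl k$, cup product with $\tau$ is, up to sign, the inclusion
\[T(\cl k)=\Lambda_S\otimes\cl k^{\times}\to\on{Pic}(S_{\cl k})\otimes\cl k^{\times}.\]
By naturality of the spectral sequence, our map is the induced map on $H^1(k,-)$, followed by the injection in (\ref{hs}). Since $K_S^2=1$, we have $\on{Pic}(S_{\cl k})=\Lambda_S\oplus\Z K_S$ as Galois modules, and the claim follows.

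\ref{e2} Let $\delta_S$ be the diagonal of $S\times S$, and let $\tau_1,\tau_2$ be the pullbacks of $\tau$. Consider
\[\omega:=\on{cl}\bigl(\delta_S-o\times S-S\times o-K_S\times K_S\bigr)+\tau_1\cup\tau_2\in H^4(S\times S).\]
Over $\cl k$ we have $\tau_1\cup\tau_2=\sum_i e_i\times e_i^{\vee}$, where $(e_i)$ and $(e_i^{\vee})$ are dual bases of $\Lambda_S$. The form on $\Lambda_S$ is the opposite of the intersection form, so $\omega$ vanishes over $\cl k$ by the K\"unneth decomposition of the diagonal. It also vanishes on both axes, hence $\omega=0$ by Lemma~\ref{axes}.

Let $P$ be a closed point of $S$. Restrict $\omega$ to $P\times S$ and push it forward to $S$. By the projection formula,
\[\on{cl}(P-\deg(P)\,o)+\Phi(P)\cup\tau=0.\qedhere\]
\end{proof}

\section{Proofs of Theorems \ref{mainthm}, \ref{bundles} and \ref{criterion}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Write $S=S_f$ with $f\in U(k)$. By Lemma~\ref{fibers} and Proposition~\ref{allsplit}, for every $F/k$ and every $z\in\CH_0(S_F)$, the twist of $(\mc H_f)_F$ by $\Phi(z)$ is split. Taking $F=k$ and $z=0$, we see that $\mc H_f$ is split. Choose an isomorphism $\mc H_f\cong G$, and let $\iota$ be its restriction to $T_S$. The roots of $\iota$ are given by Proposition~\ref{reference}. The twist of $G_F$ by $\iota_*\Phi(z)$ is split, so $\iota_*\Phi(z)$ is trivial.
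\end{proof}

\begin{proof}[Proof of Theorem \ref{bundles}]
Over $\cl k$, the adjoint bundle of $\iota_*\tau$ is $\mc O^8\oplus\bigoplus_\alpha\mc O(\alpha)$, where $\alpha$ runs over the roots. As $-K_S$ is ample, no non-zero class in $\Lambda_S$ is effective. Hence every automorphism of this bundle of Lie algebras preserves $\mc O^8$ and each $\mc O(\alpha)$, and acts on them by constants. It follows that the automorphism group of the tautological bundle is $T_S(\cl k)$. By Galois descent, its forms are the torsors $\iota_*(\gamma+\tau)$, for a unique $\gamma\in H^1(k,T_S)$.

It is clear that \ref{b1} implies \ref{b2}, and \ref{b2} implies \ref{b3} by restriction and corestriction.

Let $\eta\in S(k(S))$ be the generic point, so that $\tau_{k(S)}=\Phi(\eta)$. If $\gamma=\Phi(z)$, then $\mc E_{k(S)}=\iota_*\Phi(z+\eta)$ is trivial by Theorem~\ref{mainthm}. Thus \ref{b4} implies \ref{b1}.

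In particular, $r(\iota_*\tau_{k(S)})=0$. By Lemma~\ref{quadratic}, for every $\gamma$ the Rost invariant of $\mc E_{k(S)}$ is the restriction to $k(S)$ of
\begin{equation}\label{theta}
r(\iota_*\gamma)+\gamma\cup\tau\in H^4(S).
\end{equation}
Assume \ref{b3}. By (\ref{kahn}), the class (\ref{theta}) equals $\on{cl}(z)$ for some $z\in\CH_0(S)$. Passing to $\cl k$ shows that $\deg z=0$, and restricting to $o$ shows that $r(\iota_*\gamma)=0$. Now Lemma~\ref{cycleclass}\ref{e2} gives $(\gamma+\Phi(z))\cup\tau=0$, and Lemma~\ref{cycleclass}\ref{e1} gives $\gamma=\Phi(-z)$. This proves \ref{b4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
\ref{c1} The isometries from $\Lambda_0$ to the character lattice of $T$ form a $W$-torsor over $k$. The twist of $\mf t^{\circ}$ by this torsor is a dense open subset of an affine space, so it has a $k$-point. This means that the torsor is the fiber of $\mf t^{\circ}\to\mf t^{\circ}/W$ at a $k$-point. Let $S$ be the corresponding surface. By Theorem~\ref{shioda}\ref{s1}, there is an isomorphism $T_S\cong T$ which respects the roots. The isomorphisms $G\to H$ extending it form a torsor under $T_S$, and its class $\gamma$ completes the datum.

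\ref{c2} The class $\theta(S,\gamma)$ is the restriction of (\ref{theta}), and $\tau$ is trivial at $o$.

\ref{c3} If $\theta(S,\gamma)=0$, then $\gamma\in\Phi(\CH_0(S))$ by Theorem~\ref{bundles}, and $H$ is split by Theorem~\ref{mainthm}. Conversely, if $H$ is split, apply \ref{c1} to a split maximal torus. Then $H^1(k,T_S)=0$, so $\gamma=0$, and $\theta(S,0)=0$ by Theorem~\ref{bundles}.
\end{proof}

\section{Conjugacy classes of embeddings and further remarks}\label{last}

The kernel of $\iota_*:H^1(k,T_S)\to H^1(k,G)$ classifies, up to $G(k)$-conjugacy, the embeddings $T_S\hookrightarrow G$ which are conjugate to $\iota$ over $\cl k$.

\begin{cor}
The group $A_0(S)$ injects into this set of conjugacy classes. Moreover, $z\mapsto\iota_*(\Phi(z)+\tau)$ is a bijection from $A_0(S)$ to the set of isomorphism classes of generically trivial forms of the tautological bundle.
\end{cor}

\begin{proof}
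The map $\Phi$ is injective on $A_0(S)$. This is due to Colliot-Th\'el\`ene \cite{CT83}, and it also follows from (\ref{kahn}) and Lemma~\ref{cycleclass}\ref{e2}. Since $\Phi(A_0(S))=\Phi(\CH_0(S))$, we conclude by Theorems~\ref{mainthm} and~\ref{bundles}.
\end{proof}

\begin{rmk}
The subgroup in Theorem~\ref{mainthm} cannot be enlarged. Suppose that we are given subgroups $M(F)\subseteq H^1(F,T_S)$ for all $F/k$, which are compatible with restriction, contain $\Phi(\CH_0(S_F))$, and are killed by $\iota_*$. If $\gamma\in M(F)$, then $\gamma+\tau\in M(F(S))$. By Theorem~\ref{bundles}, $\gamma\in\Phi(\CH_0(S_F))$.
\end{rmk}

\begin{rmk}\label{limits}
The compact real group of type $E_8$ has trivial Rost invariant, but by Theorem~\ref{criterion} all its classes $\theta(S,\gamma)$ are non-zero.

On the other hand, $\theta(S,\gamma)$ may be non-zero for a split group. For a large prime $p$, take a split del Pezzo surface of degree $1$ over $\Q_p$ with good reduction. Let $S$ be its twist by the Bertini involution and the unramified quadratic extension. Then $H^1(\Q_p,T_S)\cong(\Z/2\Z)^8$. The torsor $\tau$ extends to a smooth projective model, so $\Phi=0$ by Lang's theorem. Hence $\theta(S,\gamma)\neq0$ for all $\gamma\neq0$, although every $\Q_p$-group of type $E_8$ is split.
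\end{rmk}

\begin{rmk}
Let $k$ be a number field. A conjecture of Colliot-Th\'el\`ene and Sansuc \cite{CTS} predicts that a class $\gamma\in H^1(k,T_S)$ comes from a zero-cycle as soon as it does so over every completion $k_v$. By Theorem~\ref{bundles}, this is equivalent to a local-global principle in type $E_8$: a form of the tautological bundle which is trivial over every $k_v(S)$ is trivial over $k(S)$. The conjecture holds for conic bundles, by P.~Salberger \cite{Sal}. We do not prove it for general $S$.
\end{rmk}

\end{document}
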